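\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\att}{att}
\let\le\leqslant
\let\ge\geqslant

\title{Ordinary points in an odd number of pseudolines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dirac--Motzkin conjecture predicts that $n$ non-concurrent lines have at least $\lfloor n/2\rfloor$ ordinary points. Green and Tao proved it for large arrangements of straight lines, but their proof is algebraic. For pseudolines, the best known bound is still the bound $6n/13$ obtained by Csima and Sawyer in 1993. In this paper, we combine a discharging argument with an inequality for triple crossing diagrams. We do not reach the conjectured constant, but we improve on $6/13$ when $n$ is odd, by showing that there are then at least $(7/15-o(1))n$ ordinary points.
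\end{abstract}

\section{Introduction}

The Sylvester--Gallai theorem, in its dual form, states that finitely many lines of the real projective plane, not all concurrent, determine an \emph{ordinary point}, that is, a point lying on exactly two of them. Melchior~\cite{melchior} derived from Euler's formula that there are at least three such points. His proof makes no use of straightness, so it also applies to \emph{pseudolines}: simple closed curves, any two of which meet at exactly one point, where they cross.

How many ordinary points must there be? Examples of B\"or\"oczky have only $n/2$ of them when the number $n$ of lines is even, and there are arrangements of $7$ lines with $3$ ordinary points~\cite{km} and of $13$ lines with $6$ ordinary points~\cite{cm}. The following conjecture is attributed to Dirac~\cite{dirac} and Motzkin~\cite{motzkin} in the case of straight lines.

\begin{conjecture}\label{conj}
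Every arrangement of $n$ pseudolines, not all concurrent, has at least $\lfloor n/2\rfloor$ ordinary points.
\end{conjecture}

Kelly and Moser~\cite{km} proved the bound $3n/7$ for straight lines, and Kelly and Rottenberg~\cite{kr} extended it to pseudolines. Csima and Sawyer~\cite{cs} raised it to $6n/13$ for $n>7$, for pseudolines as well (see also~\cite{lenchner}). Green and Tao~\cite{gt} then settled the case of sufficiently many straight lines. Their argument rests on the Cayley--Bacharach theorem, which fails for pseudolines, and Lund, Purdy and Smith~\cite[Problem~5]{lps} asked whether more than $13$ pseudolines can have fewer than $n/2$ ordinary points. To our knowledge, the constant $6/13$ has never been improved in this setting. We refer to~\cite{ls} for a recent account of the problem.

\paragraph{Discharging in arrangements.}
The proofs in~\cite{km,kr,cs} can be read as discharging arguments. Each ordinary point pays its two lines and the at most four lines that form a triangular cell with it. Each line is then paid at least three times, except for some lines that are paid only twice. These exceptional lines account for the gap between $6/13$ and $1/2$.

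Euler's formula is a second source of charge, used for instance in~\cite{abkpr}: up to a constant, the number of ordinary points equals the total excess of the large vertices and large cells. To exploit it, one needs a reason for most lines to pass through vertices that are not triple points. When $n$ is odd, we find such a reason in the triple crossing diagrams of Thurston~\cite{thurston}.

\paragraph{Our results.}
Balancing these two sources of charge gives the following.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and every sufficiently large odd $n$, every arrangement of $n$ pseudolines, not all concurrent, has at least $(7/15-\varepsilon)n$ ordinary points.
\end{theorem}

Note that $7/15=0.4666\ldots$ while $6/13=0.4615\ldots$ In particular, the ratio $6/13$, which is attained for $n=13$, cannot be approached by large odd arrangements. Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj}: the constant is below $1/2$, and we obtain nothing new for even $n$. For straight lines, it is weaker than the result of~\cite{gt}.

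\section{Preliminaries}

From now on, a \emph{line} is a pseudoline of a fixed arrangement $\A$ of $n$ pseudolines, not all concurrent. The lines cut the projective plane into \emph{vertices}, \emph{edges} and \emph{cells}. Two vertices are \emph{neighbors} if an edge joins them. The multiplicity $m(v)$ of a vertex $v$ is the number of lines through it. We call $v$ a \emph{$k$-vertex} if $m(v)=k$, a \emph{triple point} if $m(v)=3$, and \emph{even} if $m(v)$ is even. The number of ordinary points is denoted by $t$.

The degree $\deg(f)$ of a cell $f$ is its number of sides, and a \emph{triangle} is a cell of degree $3$. Euler's formula gives Melchior's identity
\begin{equation}\label{eq:melchior}
\sum_{v:\,m(v)\ge3}(m(v)-3)+\sum_f(\deg(f)-3)=t-3.
\end{equation}

An ordinary point $p$ is \emph{attached} to a line $\ell$ if $p\notin\ell$ and $p$ is a vertex of a triangle with a side on $\ell$. We denote by $\ord(\ell)$ the number of ordinary points on $\ell$, and by $\att(\ell)$ the number of ordinary points attached to $\ell$. Each ordinary point is attached to at most four lines. We will need the following result, on which the bound $6n/13$ rests.

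\begin{theorem}[Csima and Sawyer~\cite{cs}, see also~\cite{lenchner}]\label{thm:cs}
In an arrangement of $n>7$ pseudolines, not all concurrent, two lines that both satisfy $\ord=2$ and $\att=0$ do not meet at an ordinary point.
\end{theorem}

We also use the standard representation by wiring diagrams~\cite{goodman,felsner}. Let $\ell$ be a line, or an additional pseudoline, and let $\omega$ be a point of $\ell$ that is on no other line. We can identify the complement of $\ell$ with $\mathbb{R}^2$ so that the other lines are graphs of piecewise linear functions and $\omega$ is the vertical direction. We call this the \emph{diagram of $(\ell,\omega)$}.

\section{Overview of the proof}

Since Theorem~\ref{thm:main} holds when $t>n/2$, we assume in the rest of the paper that $n\ge25$ is odd and that $t\le n/2$.

\begin{lemma}\label{lem:basic}
Every line contains at least $8$ vertices, and an even number of even vertices. Moreover, $\sum_{v:\,m(v)\ne3}m(v)\le3n$.
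\end{lemma}

\begin{proof}
For every line $\ell$, we have $\sum_{v\in\ell}(m(v)-1)=n-1$. As $n-1$ is even, so is the number of even vertices on $\ell$. If $\ell$ has $s$ vertices, then~\eqref{eq:melchior} gives $n-1\le2s+t-3$, hence $s\ge n/4+1>7$. Finally, $k\le4(k-3)$ for $k\ge4$, so the last sum is at most $2t+4(t-3)\le3n$.
\end{proof}

A line is \emph{calm} if all its vertices have multiplicity at most $11$, and its even vertices can be partitioned into pairs of neighbors. For example, a line containing only triple points is calm. The proof has two independent parts. In Section~\ref{sec:calm}, we show that calm lines are rare.

\begin{theorem}\label{thm:calm}
For every $\varepsilon>0$, if $n$ is large enough, then at most $\varepsilon n$ lines are calm.
\end{theorem}

In Section~\ref{sec:discharging}, we distribute a total charge of $15t-6$ so that, apart from a few exceptions caused by calm lines, each line receives at least $7$. This yields the following.

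\begin{theorem}\label{thm:discharging}
If $c$ lines are calm, then $15t-6\ge7(n-2c)$.
\end{theorem}

Theorem~\ref{thm:main} follows directly from these two statements.

\section{Calm lines are rare}\label{sec:calm}

In this section, we work in the diagram of an additional pseudoline that avoids all vertices. Thus $\A$ consists of $n$ graphs of functions, any two of which cross exactly once.

We direct the edges as in a checkerboard, following~\cite{thurston}. When two calm lines with the same direction cross at a triple point, the third line lies between them and has the opposite direction there. We will show that lines that are close to each other rarely have opposite directions for long. Hence there are too few such third lines to serve many calm lines.

\subsection{Directing the edges}

An edge is \emph{positive}, and is directed to the right, if an even number of lines pass above it. Otherwise it is \emph{negative}, and is directed to the left. Since $n$ is odd, the two unbounded edges of a line have the same sign. We use three properties.
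\begin{itemize}
\item Along a line, the sign changes exactly at the even vertices, since the vertical order of the lines through a vertex is reversed there.
\item At a triple point, the two outer lines have the same sign, and the middle line has the opposite sign.
\item Along the boundary of a disc in general position, the directed edges alternately enter and leave the disc. Indeed, each edge has on its left a cell that lies below an even number of lines, and on its right a cell that lies below an odd number.
\end{itemize}

Cutting each line at its vertices that are not triple points, we obtain at most $4n$ \emph{pieces} by Lemma~\ref{lem:basic}. Each piece has a sign. Its \emph{length} is the number of triple points on it.

A line $x$ is \emph{$C$-tame} if it is positive at all its triple points, and at most $C$ lines cross $x$ elsewhere than at triple points. In particular, $x$ contains at most $C$ vertices that are not triple points.

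\subsection{Chord diagrams}

A \emph{chord diagram} is a set of directed chords of a circle with distinct endpoints. We cut the circle at a base point, so that the endpoints are linearly ordered. A chord is \emph{forward} if its tail precedes its head, and \emph{backward} otherwise. Two chords are \emph{linked} if their endpoints interlace. We set
\[
q(x,y)=\begin{cases}
-2&\text{if $x,y$ are linked, and both forward or both backward,}\\
1&\text{if $x,y$ are linked, one forward and one backward,}\\
0&\text{otherwise,}
\end{cases}
\]
and we let $Q(\mathcal C)$ be the sum of $q$ over the unordered pairs of chords of a diagram $\mathcal C$. The \emph{discrepancy} of $\mathcal C$ is the largest absolute difference between the numbers of tails and heads in an initial segment of the order.

\begin{lemma}\label{lem:chords}
If $\mathcal C$ has $N$ chords and discrepancy $d$, then $Q(\mathcal C)\le2dN$.
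\end{lemma}

\begin{proof}
Assume first that tails and heads alternate, and let $P$ be the number of pairs with $q=-2$. Thurston~\cite[Theorems~1 and~9]{thurston} proved that the chords can then be drawn as curves in the disc that meet only at triple crossings, with exactly $P$ triple crossings. Two linked chords must meet, so there are at most $3P$ linked pairs. Hence $Q(\mathcal C)\le 2P-2P=0$.

In general, we make the tails and heads alternate, starting with a tail, by repeatedly swapping a tail with an adjacent head. The $j$th head is preceded by between $j-d$ and $j+d$ tails, and must end up preceded by $j$ tails. So $dN$ swaps suffice. Swapping endpoints of two different chords only affects the term of this pair, and changes $Q$ by at most $2$. Swapping the two endpoints of one chord does not change $Q$, as this chord is linked with no other.
\end{proof}

\subsection{Close lines have the same direction}

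We will apply Lemma~\ref{lem:chords} in small regions, given by the usual random sampling argument~\cite{clarkson}.

\begin{lemma}\label{lem:cutting}
For every $\eta>0$ there is $R$, independent of $\A$, for which there exist at most $R$ disjoint closed discs with the following properties.
\begin{enumerate}[(i)]
\item No vertex is on the boundary of a disc. A line that meets a disc does so in a single arc, crossing the boundary at both ends.
\item Each disc meets at most $\eta n$ lines.
\item All but at most $R$ lines have at most $R$ vertices outside the discs.
\end{enumerate}
\end{lemma}

\begin{proof}
Sample $k$ lines independently at random. From each crossing of sampled lines, draw vertical walls up and down to the next sampled line. This gives $O(k^2)$ open trapezoids, each determined by at most six sampled lines and met by no sampled line. The probability that one of them meets more than $\eta n$ lines is $O(k^6(1-\eta)^{k-6})$, which is less than $1$ for a suitable $k=k(\eta)$. A line meets each trapezoid in a connected set, and a line outside the sample has $O(k^2)$ vertices on the walls and sampled lines. It remains to shrink each trapezoid to a closed disc containing the same vertices.
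\end{proof}

We can now prove the main lemma of this section.

\begin{lemma}\label{lem:classes}
For all $C,\beta,\gamma>0$ there is $M$ such that the following holds when $n$ is large enough. Let $X$ be the set of $C$-tame lines, and $Z$ the set of lines with a negative piece of length at least $\gamma n$. Then the lines can be partitioned into at most $M$ classes so that:
\begin{enumerate}[(i)]
\item if the two outer lines at a triple point are in the same class, then so is the middle line;
\item $\sum_S\min(|X\cap S|,|Z\cap S|)\le\beta n$, where the sum is over all classes $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta>0$ be small in terms of $C,\beta,\gamma$, and take the discs of Lemma~\ref{lem:cutting}. Then let $\delta>0$ be small in terms of $R,\beta,\gamma$. On the boundary of each disc, we place at most $\lceil3/\delta\rceil$ \emph{markers}, lying on no line, that split the boundary into \emph{gaps} containing at most $\delta n$ crossings with lines. Two lines are in the same class if the same markers lie above them. The number of classes is bounded independently of $n$. Property (i) holds because the middle line at a triple point lies everywhere between the two outer lines.

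Assume that (ii) fails. Since $X$ and $Z$ are disjoint, we can choose more than $\beta n$ disjoint \emph{couples} $(x,z)$, where $x\in X$ and $z\in Z$ are in the same class.

\medskip
\noindent\textbf{Step 1.} \emph{The chord diagram of a disc.}
Fix a disc $D$, and let $N_D\le\eta n$ be the number of lines meeting it. A line is \emph{singular} in $D$ if it passes through a vertex in $D$ that is not a triple point. Let $f_D$ be the number of such lines. By Lemma~\ref{lem:basic}, $\sum_Df_D\le3n$.

The other lines meeting $D$ have a constant direction in $D$. They form a chord diagram $\mathcal C$, whose base point we take at a marker. Entering and leaving edges alternate, so $\mathcal C$ has discrepancy at most $1+2f_D$.

Two chords are linked exactly when they cross in $D$, and they then cross at a triple point. Consider a triple point on three chords of $\mathcal C$. These chords meet nowhere else, so their six endpoints are alternately tails and heads, like the six edges at that point. Their three pairs therefore contribute $1+1-2=0$ to $Q(\mathcal C)$. The other linked pairs cross on a singular line, so there are at most $f_DN_D/2$ of them. Hence
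\begin{equation}\label{eq:Qlow}
Q(\mathcal C)\ge-f_DN_D.
\end{equation}

\medskip
\noindent\textbf{Step 2.} \emph{Deleting the couples.}
Let $(x,z)$ be a couple. If $z$ crosses the boundary of $D$ in two different gaps, then it separates the two markers of each of these gaps, so $x$ crosses the same two gaps. We say that the couple is \emph{active} in $D$ if this happens, neither line is singular in $D$, and $x$ is positive and $z$ is negative in $D$. As the same markers lie above $x$ and $z$, each of the two gaps then contains the tail of one of them and the head of the other.

Let $\mathcal C'$ be obtained from $\mathcal C$ by deleting all active couples. In each gap we delete as many tails as heads, so $\mathcal C'$ has discrepancy at most $1+2f_D+\delta n$. By Lemma~\ref{lem:chords},
\begin{equation}\label{eq:Qup}
Q(\mathcal C')\le2(1+2f_D+\delta n)N_D.
\end{equation}
On the other hand, set $w(y)=1$ if $y\in\mathcal C'$ and $w(y)=1/2$ if $y$ is deleted. Then
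\[
Q(\mathcal C)-Q(\mathcal C')=\sum_{(x,z)\text{ active}}\ \sum_{y\in\mathcal C}w(y)\bigl(q(x,y)+q(z,y)\bigr).
\]
Fix an active couple $(x,z)$, and let $L(z)$ be the number of chords of $\mathcal C$ linked with $z$. One of $x,z$ is forward and the other is backward. A chord $y$ with no endpoint in their two gaps is linked with both or with neither, and in the first case $q(x,y)+q(z,y)=-1$. At most $2\delta n$ other chords remain, each contributing at most $2$. So the inner sum is at most $-L(z)/2+5\delta n$.

There are at most $N_D/2$ active couples. Using~\eqref{eq:Qlow} and~\eqref{eq:Qup}, we get $\sum L(z)\le(4+10f_D+9\delta n)N_D$. The number $V_D(z)$ of vertices of $z$ in $D$ is at most $L(z)+f_D$. Summing over all discs gives
\begin{equation}\label{eq:upper}
\sum_D\ \sum_{(x,z)\text{ active in }D}V_D(z)\le\eta n\bigl(33n+R(4+9\delta n)\bigr).
\end{equation}

\medskip
\noindent\textbf{Step 3.} \emph{Couples are often active.}
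Let $(x,z)$ be a couple such that $z$ is not one of the $R$ exceptions in Lemma~\ref{lem:cutting}(iii). Consider a negative piece of $z$ with at least $\gamma n$ triple points. At most $R$ of these points are outside the discs. At most $(C+2)\eta n$ of them are in a disc that contains an end of the piece, or in which $x$ is singular.

Let $D$ be any other disc containing some of these points. Then $z$ is negative and not singular in $D$. Suppose that the couple is not active in $D$. One possibility is that both endpoints of $z$ are in the same gap. The other is that $x$ is negative in $D$, in which case $x$ has no vertex in $D$ since it is tame. In both cases, every line crossing $z$ in $D$ has an endpoint in the same gap as an endpoint of $z$, so $V_D(z)\le2\delta n$.

The left-hand side of~\eqref{eq:upper} is thus at least
\[
(\beta n-R)\bigl(\gamma n-R-(C+2)\eta n-2R\delta n\bigr).
\]
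If $\eta$, and then $\delta$, are small enough and $n$ is large, this exceeds $\beta\gamma n^2/2$, whereas the right-hand side of~\eqref{eq:upper} is less than $\beta\gamma n^2/2$. This contradiction proves (ii).
\end{proof}

\subsection{Counting the middle lines}

\begin{proof}[Proof of Theorem~\ref{thm:calm}]
Assume that more than $\varepsilon n$ lines are calm. On a calm line, all edges have the same sign except those joining two paired vertices, so the line has the same sign at all its triple points. By Lemma~\ref{lem:basic}, at most $\varepsilon n/2$ lines contain more than $6/\varepsilon$ vertices that are not triple points. Exchanging the two signs if necessary, which preserves the three properties above, we may assume that the set $X$ of $C$-tame lines has size more than $\varepsilon n/4$, where $C=60/\varepsilon$.

Let $\beta=\varepsilon/64$ and $\gamma_1=1$. Given $\gamma_i$, let $M_i$ be given by Lemma~\ref{lem:classes} for $C,\beta,\gamma_i$, and set
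\[
\gamma_{i+1}=\min\left(\frac{\gamma_i}2,\ \frac1{32}\Bigl(\frac{\varepsilon}{16M_i}\Bigr)^2\right).
\]
There are at most $4n$ pieces. Hence, for some $i\le\lceil4/\beta\rceil$, at most $\beta n$ pieces have length in $[\gamma_{i+1}n,\gamma_in)$. Let $Y$ be the set of lines containing such a piece. Take the set $Z$ and the classes given by Lemma~\ref{lem:classes} for $\gamma_i$. For a class $S$, let $x_S$, $y_S$ and $z_S$ be the sizes of its intersections with $X$, $Y$ and $Z$.

The classes with $x_S<4(\min(x_S,z_S)+y_S)$ contain at most $8\beta n=\varepsilon n/8$ lines of $X$ in total. Those with $x_S<\varepsilon n/(16M_i)$ contain at most $\varepsilon n/16$. So some class $S$ satisfies
\[
x_S\ge\frac{\varepsilon n}{16M_i}\qquad\text{and}\qquad y_S+z_S\le\frac{x_S}4.
\]

All but at most $Cx_S$ pairs of lines of $X\cap S$ cross at a triple point. Both lines are positive there, so they are the outer lines. The middle line is then negative and belongs to $S$. Each line of $(Y\cup Z)\cap S$ is the middle line of at most $x_S/2$ pairs, which accounts for at most $x_S^2/8$ pairs. Every other pair crosses on a negative piece of length less than $\gamma_{i+1}n$, which accounts for at most $4\gamma_{i+1}n^2\le x_S^2/8$ pairs. Therefore
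\[
\binom{x_S}2\le\frac{x_S^2}4+Cx_S,
\]
which is false when $n$ is large.
\end{proof}

\section{Discharging}\label{sec:discharging}

We now return to the projective plane and prove Theorem~\ref{thm:discharging}. We describe the lines that are hard to pay in Sections~\ref{sec:poor} and~\ref{sec:narrow}, and find cells that can pay for them in Section~\ref{sec:flags}. The rules are stated and checked in Section~\ref{sec:rules}.

\subsection{Poor lines}\label{sec:poor}

A line $\ell$ is \emph{poor} if $\ord(\ell)+\att(\ell)\le2$. The inequality $\ord+\att\ge3$ and its exception go back to~\cite{km,cs}. We include a proof because we need the precise structure of the exception.

A $k$-vertex $u\notin\ell$ is a \emph{corner} of $\ell$ if $k-1$ consecutive cells around $u$ are triangles with a side on $\ell$. The union of these sides is the \emph{base} of $u$. If $k=2$, then $u$ is attached to $\ell$. If $k\ge3$, then the $k-2$ edges separating these triangles end at consecutive ordinary points of $\ell$, and we say that these points \emph{support} $u$. An ordinary point of $\ell$ can only support its two neighbors outside $\ell$.

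\begin{lemma}\label{lem:poor}
Let $b$ be a poor line. Then $\ord(b)=2$ and $\att(b)=0$. Each ordinary point of $b$ is surrounded by four triangles and has no ordinary neighbor. The line $b$ has exactly four corners, namely the neighbors outside $b$ of its two ordinary points, and they are triple points.
\end{lemma}

\begin{proof}
Let $\omega\in b$ be a point that is not a vertex. In the diagram of $(b,\omega)$, all edges going left from a leftmost vertex are unbounded. So this vertex is a corner of $b$, and its base avoids $\omega$. The same holds for a rightmost vertex. Thus there are two corners whose bases avoid $\omega$.

Choosing $\omega$ in the base of a corner shows that $b$ has at least three corners. Each is attached or supported, and $b$ is poor, so some ordinary point $p\in b$ supports two corners. Now choose $\omega$ on an edge of $b$ incident to $p$. It lies in the bases of these two corners, so there are two further corners. As $b$ is poor, both are supported by a second ordinary point $q$. Hence $\ord(b)=2$ and $\att(b)=0$, there is no other corner, and $p$ and $q$ are surrounded by triangles.

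An edge with two ordinary ends cannot lie between two triangles. Indeed, the third vertex of both triangles would be the crossing of the two other lines through these ends, and these lines would have only two vertices. So $p$ and $q$ have no ordinary neighbor. In particular each corner has a single support, and is a triple point.
\end{proof}

By Theorem~\ref{thm:cs}, an ordinary point lies on at most one poor line.

\subsection{Narrow lines}\label{sec:narrow}

A poor line $b$ is \emph{narrow} if its two ordinary points $p,q$ have a common neighbor $v$ on $b$ with $m(v)=4$. We call $v$ the \emph{center} of $b$. The two lines next to $b$ in the cyclic order around $v$ are its \emph{flanks}. The triangles at $p$ and $q$ show that both $p$ and $q$ are attached to each flank, and that the four corners of $b$ are the neighbors of $v$ on the flanks.

Let $x$ be a flank. The lines $b$ and $x$ bound two open regions, and we denote by $W(b,x)$ the one that meets no line through $v$.

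\begin{lemma}\label{lem:wedge}
The region $W(b,x)$ contains no vertex.
\end{lemma}

\begin{proof}
Consider the diagram of $(b,\omega)$, where $\omega$ is on an edge of $b$ incident to $v$. The region $W(b,x)$ is one of the two half-planes bounded by $x$. By the choice of $\omega$, the lines that do not pass through $v$ all cross $x$ upwards, or all cross it downwards. So we may assume that each of them stays in $W(b,x)$ to the right of its crossing with $x$. If $W(b,x)$ contains a vertex, then all edges going right from its rightmost vertex are unbounded. This vertex is a corner of $b$ that is not on a flank, a contradiction.
\end{proof}

Therefore every line avoiding $v$ crosses $W(b,x)$ along a single edge, which we call a \emph{rung}. The rungs are linearly ordered along $W(b,x)$. A $k$-vertex of $b$ or $x$ other than $v$ is an end of $k-1$ consecutive rungs. Except for the first and the last of them, these rungs have an ordinary point as their other end, since a further rung at that end would cross another rung or share both ends with it.

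We say that a narrow line is \emph{regular} if both its flanks satisfy $\ord+\att=3$.

\begin{lemma}\label{lem:narrow}
Let $b$ be a narrow line with center $v$, and let $x$ be a flank of $b$.
\begin{enumerate}[(i)]
\item The only vertex of $x$ with multiplicity at least $4$ is $v$.
\item The line $b$ contains an even vertex $w\neq v$ with $m(w)\ge4$, and $\ord(x)\ge1$.
\item If $b$ is regular, then $m(w)=4$, all vertices of $b$ other than $p,q,v,w$ are triple points, and $\ord(x)=1$. The ordinary point of $x$ is the other end of the middle rung at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Another vertex of $x$ with multiplicity at least $4$ would be joined by a rung to $p$ or $q$. But the rungs at $p$ and $q$ end at corners, which are triple points. This proves (i).

By Lemma~\ref{lem:basic}, $b$ has an even vertex $w\notin\{p,q,v\}$, and it is not ordinary. Moreover, each $k$-vertex of $b$ other than $v$, with $k\ge4$, is joined by rungs to $k-3$ ordinary points of $x$, and an ordinary point is the end of only one rung. This gives (ii). Since $\att(x)\ge2$, it also gives (iii).
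\end{proof}

If $b$ is regular, its \emph{successor} $b^*$ is the line opposite to $b$ in the cyclic order of the four lines through $w$. It carries the middle rungs at $w$ for both flanks, so the two neighbors of $w$ on $b^*$ are ordinary. Two consequences will be useful.
\begin{itemize}
\item A flank is never a successor, because the neighbors on it of its only $4$-vertex are triple points.
\item A poor successor $b^*$ is narrow with center $w$. It is the successor of only one line, the line opposite to it at its center.
\end{itemize}

\subsection{Finding large cells}\label{sec:flags}

A \emph{flag} is a pair $(f,e)$, where $f$ is a cell of degree at least $4$ and $e$ is a side of $f$. We let poor lines \emph{claim} flags in two situations. The first is a standard observation on simplicial arrangements, see for example~\cite[Lemma~6.1]{pk}.

\paragraph{An ordinary point with four triple neighbors.}
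Let $p$ be an ordinary point of a poor line $b$, and assume that both neighbors of $p$ on $b$ are triple points. The four triangles at $p$ form a quadrilateral whose four vertices are triple points.

If the outer cell across a side of this quadrilateral is a triangle, then its third vertex is the crossing of the two lines carrying the adjacent sides. If this happened for two opposite sides, these two lines would have only three vertices. So in each pair of opposite sides, there is a side $e$ whose outer cell $f$ is not a triangle. The line $b$ claims one such flag $(f,e)$ for each of the two pairs. We say that these flags have \emph{type A}.

\paragraph{Two consecutive regular lines.}
Assume that $b$ and its successor $b^*$ are both regular, and that neither is calm. The four lines through their crossing $w$ are, in cyclic order, $b$, a flank of $b^*$, $b^*$ and the other flank of $b^*$. The lines $b$ and $b^*$ cut a neighborhood of $w$ into four \emph{quadrants}.

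Fix a quadrant (see Figure~\ref{fig:quadrant}). Let $r$, $u$ and $s$ be the neighbors of $w$ in this quadrant, lying respectively on $b$, on a flank $\xi$ of $b^*$, and on $b^*$. Then $s$ is the ordinary point of a flank $x$ of $b$. The vertex $u$ is a corner of $b^*$, so it is a triple point and $su$ is an edge of $x$. Let $y$ be the third line through $u$, and let $s^+$ be the vertex following $s$ on $b^*$.

The rungs at $u$ in $W(b,x)$ are $uw$ and $ur$, and those in $W(b^*,\xi)$ are $us$ and $us^+$. So $r,u,s^+$ are consecutive on $y$. If $r$ were not a triple point, it would be an ordinary point of $b$. The four even vertices of $b$ would then form two pairs of neighbors, and $b$ would be calm. Similarly, $s^+$ is a triple point since $b^*$ is not calm.

The second rung at $s^+$ ends at the vertex $g$ following $u$ on $\xi$. The second rung at $r$ ends at the vertex $h$ following $u$ on $x$. By Lemma~\ref{lem:narrow}, $g$ and $h$ are triple points. Five of the six cells at $u$ are thus triangles, namely $uwr$, $uws$, $uss^+$, $us^+g$ and $urh$. Let $f_1$ be the sixth one, between the edges $ug$ and $uh$.

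\begin{figure}[hbtp]
\begin{center}
\begin{tikzpicture}[scale=1.35,
  v/.style={circle,draw,fill=white,minimum size=16pt,inner sep=0pt}]
\draw[very thick] (-0.6,0)--(2.9,0) node[right]{$b^*$};
\draw[very thick] (0,-0.6)--(0,2.9) node[above]{$b$};
\draw (-0.45,-0.45) node[below left]{$\xi$}--(2.1,2.1);
\draw (1,-0.6) node[below]{$x$}--(1,2.6);
\draw (2,0)--(0,2);
\draw (2,0)--(2.1,2.1)--(2.15,3.15);
\draw (0,2)--(1,2.6)--(1.75,3.05);
\draw[dashed] (1,2.6)--(2.1,2.1);
\node[v] at (0,0) {$w$};
\node[v,rectangle] at (1,0) {$s$};
\node[v] at (2,0) {$s^+$};
\node[v] at (0,2) {$r$};
\node[v] at (1,1) {$u$};
\node[v] at (2.1,2.1) {$g$};
\node[v] at (1,2.6) {$h$};
\node at (1.38,1.9) {$f_1$};
\node at (1.78,2.68) {$f_2$};
\node at (1.62,0.6) {$y$};
\end{tikzpicture}
\end{center}
\caption{A quadrant at the crossing $w$ of two consecutive regular lines. The dashed edge exists when $f_1$ is a triangle.}
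\label{fig:quadrant}
\end{figure}

If $f_1$ is not a triangle, we say that the quadrant \emph{offers} the flag $(f_1,ug)$, of \emph{type B}. Otherwise, let $f_2$ be the cell across the side $gh$ of $f_1$. If $f_2$ is not a triangle, the quadrant offers the flag $(f_2,gh)$, of \emph{type C}.

\begin{lemma}\label{lem:quadrants}
Out of two opposite quadrants, at least one offers a flag.
\end{lemma}

\begin{proof}
Each quadrant has its own line $y$. The line through the edge $s^+g$ is the third line at $s^+$, so it is the line $y$ of the adjacent quadrant across $b^*$. Likewise, the edge $rh$ lies on the line $y$ of the adjacent quadrant across $b$. Denote these two lines by $y_1$ and $y_2$. For the opposite quadrant, we get the same two lines, with their roles exchanged.

Assume that a quadrant offers no flag. As $g$ and $h$ are triple points, the other two sides of the triangle $f_2$ lie on $y_1$ and $y_2$. So the crossing $o$ of $y_1$ and $y_2$ is a neighbor of $g$ and of $h$. If this also holds for the opposite quadrant, then following $y_1$ we meet $o$, $g$, the three vertices $s^+,u,r$ of the quadrant of $y_1$, the vertex $h$ of the opposite quadrant, and $o$ again. So $y_1$ has at most six vertices, contradicting Lemma~\ref{lem:basic}.
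\end{proof}

The line $b$ claims one offered flag in each of the two pairs of opposite quadrants.

\begin{lemma}\label{lem:flags}
No flag is claimed twice.
\end{lemma}

\begin{proof}
For every claimed flag $(f,e)$, the cell on the other side of $e$ is a triangle $\Delta$. Let $o$ be its vertex outside $e$. For type A, $o=p$ is ordinary. For type B, $o=s^+$ is a triple point on the poor line $b^*$. For type C, $o=u$ is a triple point on no poor line, because $x$ is a flank and $s$ is attached to both $\xi$ and $y$. So the flag determines its type.

For type A, the claiming line is the unique poor line through $p$. For type B, the side $e$ lies on $\xi$, whose only $4$-vertex is $w$, and $b^*$ is the line through $w$ and $o$. For type C, the cell opposite to $\Delta$ at $o$ is the triangle $uws$, and $b^*$ is the line through its $4$-vertex and its ordinary vertex. In the last two cases, this determines $b$ and the quadrant.
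\end{proof}

\subsection{The rules}\label{sec:rules}

\paragraph{Initial charges.}
Each ordinary point receives $13$, each other vertex $v$ receives $2(m(v)-3)$, and each cell $f$ receives $2(\deg(f)-3)$. The lines start with no charge. By~\eqref{eq:melchior}, the total charge is $13t+2(t-3)=15t-6$.

\paragraph{Discharging rules.}
\begin{itemize}
\item[\textbf{R1}] Each ordinary point gives $2$ to each line to which it is attached, and $\frac52$ to each line through it.
\item[\textbf{R2}] Each vertex $v$ gives to each line through it $\frac12$ if $m(v)\in\{4,6,8,10\}$, and $1$ if $m(v)\ge12$.
\item[\textbf{R3}] Let $p$ be an ordinary point of a poor line $b$. Each neighbor $v$ of $p$ on $b$ with $m(v)\ge5$ gives to $b$ a charge $1$ if $m(v)\in\{5,7,9,11\}$, and $\frac12$ otherwise.
\item[\textbf{R4}] For each claimed flag $(f,e)$, the cell $f$ gives $\frac12$ to the line that claims it.
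\item[\textbf{R5}] If a flank of a narrow line $b$ has $\ord+\att\ge4$, it gives $2$ to $b$.
\item[\textbf{R6}] The successor of a regular line $b$ gives $1$ to $b$, unless it is itself regular.
\end{itemize}
By \textbf{R1} and \textbf{R2}, each line $\ell$ receives $2(\ord(\ell)+\att(\ell))$, and in addition at least $\frac12$ for each of its even vertices.

\begin{lemma}\label{lem:nonneg}
Every vertex and every cell ends with a non-negative charge.
\end{lemma}

\begin{proof}
An ordinary point gives at most $4\cdot2+5=13$, a triple point gives nothing, and a $4$-vertex gives $2$. By Lemma~\ref{lem:flags}, a cell of degree $d\ge4$ gives at most $d/2\le2(d-3)$.

Let $v$ be a $k$-vertex with $k\ge5$. If $v$ gives to $b$ by \textbf{R3} because of $p$, then $p$ is attached to the two lines next to $b$ around $v$, so these lines are not poor. Hence \textbf{R3} concerns at most $\lfloor k/2\rfloor$ lines through $v$, and applies at most twice to each. So $v$ gives at most $k-1$ if $k\in\{5,7,9,11\}$, at most $k$ if $k\in\{6,8,10\}$, and at most $3k/2$ if $k\ge12$. In every case, this is at most $2(k-3)$.
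\end{proof}

\begin{lemma}\label{lem:lines}
Every line that gives some charge ends with at least $7$. So does every line that is neither calm nor a regular line with a calm regular successor.
\end{lemma}

\begin{proof}
We distinguish four cases.

\medskip
\noindent\textbf{Case 1.} \emph{The line $\ell$ is not poor.}

Assume first that $\ell$ gives nothing and is not calm. It then contains a vertex of multiplicity at least $12$, or at least two even vertices. So it ends with at least $6+1=7$.

Assume that $\ell$ gives charge by \textbf{R5}. It is then a flank, so it gives nothing by \textbf{R6}. By Lemma~\ref{lem:narrow}, it has an ordinary point and a unique $4$-vertex, which is the center of every narrow line of which $\ell$ is a flank. So there are at most two such lines. If there is one, $\ell$ ends with at least $2\cdot4+1-2=7$. If there are two, their four ordinary points are attached to $\ell$, and $\ell$ ends with at least $2\cdot5+1-4=7$.

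Assume finally that $\ell$ is the successor of $j\ge1$ lines. It then contains $j$ distinct $4$-vertices whose two neighbors on $\ell$ are ordinary. If $\ord(\ell)\ge j+1$, then by parity $\ell$ has at least $2j+2$ even vertices, and it ends with at least $6+(j+1)-j=7$. Otherwise, these $4$-vertices alternate with $j$ ordinary points all along $\ell$. Then $j\ge4$ by Lemma~\ref{lem:basic}, and $\ell$ ends with at least $2j+j-j\ge8$.

\medskip
In the remaining cases, we consider a poor line $b$, with ordinary points $p$ and $q$. It receives $5$ by \textbf{R1}. It is not a flank, and it is a successor only if it is narrow.

\medskip
\noindent\textbf{Case 2.} \emph{The line $b$ is narrow.}

By Lemma~\ref{lem:narrow}(ii), it receives at least $1$ by \textbf{R2}. If it is not regular, then it receives at least $2$ by \textbf{R5}, gives at most $1$ by \textbf{R6}, and ends with at least $7$.

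If it is regular, it gives nothing. It receives $1$ by \textbf{R6} when $b^*$ is not regular. When $b^*$ is regular and neither $b$ nor $b^*$ is calm, it receives $1$ by \textbf{R4}. In both situations, it ends with at least $7$.

\medskip
\noindent\textbf{Case 3.} \emph{The line $b$ is not narrow, and contains a vertex of multiplicity at least $12$.}

This vertex gives $1$ to $b$ by \textbf{R2}. Moreover, each of $p,q$ accounts for another $\frac12$. This comes from \textbf{R4} if both its neighbors on $b$ are triple points, from \textbf{R3} if one of them has multiplicity at least $5$, and otherwise from a neighboring $4$-vertex by \textbf{R2}. The same $4$-vertex is not used for both $p$ and $q$, as $b$ is not narrow.

\medskip
\noindent\textbf{Case 4.} \emph{The line $b$ is not narrow, and all its vertices have multiplicity at most $11$.}

We may assume that $b$ is not calm. Let $e$ be the number of even vertices of $b$ other than $p$ and $q$. Then $e$ is even, and $b$ receives $e/2$ by \textbf{R2}. If $p$ has no even neighbor on $b$, then it accounts for a charge of at least $1$, by \textbf{R3} or \textbf{R4}, and the same holds for $q$. So $b$ ends with at least $7$ if neither point has an even neighbor on $b$. The same is true if exactly one of them has, since then $e\ge2$.

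Assume now that both have an even neighbor on $b$. If these two neighbors can be chosen distinct, then $e\ge4$, since otherwise $b$ would be calm, and $b$ ends with at least $7$. If not, $p$ and $q$ have a common even neighbor, of multiplicity at least $6$ because $b$ is not narrow. It gives $1$ in total to $b$ by \textbf{R3}, and $e\ge2$, so $b$ again ends with at least $7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discharging}]
By Lemmas~\ref{lem:nonneg} and~\ref{lem:lines}, all final charges are non-negative. A regular line is the successor of at most one line, so at most $2c$ lines end with less than $7$. As the total charge is $15t-6$, we obtain $15t-6\ge7(n-2c)$.
\end{proof}

\section{Further work}

The first question left open is the case of even $n$. Every line then contains an odd number of even vertices, so no line is calm. The obstacle is that a line with a single even vertex receives only $\frac12$ from it, beyond its share $2(\ord+\att)$. To use our rules, one would need to compensate these lines with those that contain at least three even vertices. We do not know how to do this.

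A second question is the value of the constant for odd $n$. Our rules leave some charge unused, for instance at the ordinary points that are not surrounded by four triangles. A finer analysis around the $4$-vertices with two opposite ordinary neighbors might improve on $7/15$, but we expect that reaching $1/2$ requires another idea.

Last, the proof of Theorem~\ref{thm:calm} iterates over scales, so it only applies to extremely large $n$. A linear bound on the number of calm lines with a small explicit constant would make Theorem~\ref{thm:discharging} relevant to straight lines as well, in the range not covered by~\cite{gt}.

\end{document}
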